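\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\core}{\mathsf{core}}
\newcommand{\Start}{\textup{\textsc{Start}}}
\newcommand{\Move}{\textup{\textsc{Move}}}
\newcommand{\eps}{\varepsilon}

\title{Nearly Optimal Bernoulli Factories for Flow-Based Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every flow-based polytope with $n$ nodes and $m$ edges, we give an exact Bernoulli factory that flips each coin $O(\log n\log m)$ times in expectation and runs in nearly linear expected time. These bounds do not depend on the biases and hold on the whole polytope, boundary included. We also prove that $\Omega(m\log n)$ flips are necessary for circulations and for bipartite perfect matchings, so the factory is optimal up to one logarithm. For circulations and $k$-flows with biases bounded away from $1$, we remove that logarithm.
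\end{abstract}

\section{Introduction}

A Bernoulli factory (\cite{KO94}) is an algorithm that flips coins of unknown bias and produces a sample whose law depends on the biases in an exactly prescribed way. In the combinatorial version (\cite{NPS21}), the vector $p$ of biases lies in a known polytope and the output must be a random vertex with mean $p$. This paper asks how many flips are needed when the vertices are flows.

\paragraph{The cost of sampling a path}
Suppose that $p$ is a unit flow from $s$ to $t$ in an acyclic graph. \cite{NPS22} sample a path by walking from $s$: at each node, they flip the coins of uniformly random outgoing edges until one shows heads, and then follow that edge. Leaving a node that carries little flow takes a long time. Does the expected cost blow up as the biases approach zero?

\medskip
\noindent\emph{Answer:} It does not. Let $\rho(v)$ be the flow leaving $v$. Once at $v$, the walk flips each outgoing coin $1/\rho(v)$ times on average, but it gets to $v$ only with probability $\rho(v)$. Thus each coin is flipped at most once in expectation.

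\paragraph{The cost of sampling flows and circulations}
Now take any directed graph $(V,E)$ with $n$ nodes and $m$ edges, an integer vector $d$, and the \emph{flow-based polytope}
\[
\cP=\{x\in[0,1]^E:\ \partial x=d\},\qquad
\partial x(v)=\sum_{e\text{ leaving }v}x_e-\sum_{e\text{ entering }v}x_e .
\]
Circulations, $k$-flows and bipartite perfect matchings are special cases. The main theorem of \cite{NPS22} is an explicit factory for $\cP$ when the graph is connected and $p\in\cP\cap(0,1)^E$. That factory waits until one flip of every coin happens to form a flow, which can take exponentially long. \cite{PS22} show that factories valid on the boundary exist, without bounding their cost.

The closest earlier work is \cite{PN26}. For every intersection of $[0,1]^m$ with an affine subspace, it gives a factory using $O(m^{7/2}\delta_*^{-3}\log(m/\delta_*))$ expected flips, where $\delta_*=\min_e\min(p_e,1-p_e)$. For perfect matchings of $K_{n,n}$ the bound is $O(n^8\delta_*^{-2}\log(n/\delta_*))$, and here $\delta_*\le1/n$ always.

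\paragraph{Our Results}
We show that all flows are almost as cheap as paths. The factory has three ingredients.
\begin{itemize}
\item The procedure \Start{} finds a vertex of $\cP$ with probability at least $1/2$, and otherwise fails. Its marginals need not be correct.
\item The procedure \Move{} turns any vertex $f$ into a random vertex with mean $f+\frac{1}{4m}(p-f)$. It uses $O(\log n)$ flips in expectation.
\item The \emph{corrected coins} are simulated from the input coins. Their biases form a point $p'\in\cP$ that deviates from $p$ in the direction opposite to the error of \Start.
\end{itemize}
The parameters $\theta=1/\mathrm{poly}(m)$ and $L=O(m\log m)$ below are fixed in \eqref{eq:params}.

\begin{algorithm}[H]
\caption{\textsc{Nearly Linear Factory for Flow-Based Polytopes}}\label{alg:main}
\begin{algorithmic}
\State With probability $\theta$, run this algorithm on the corrected coins and return its output.
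\State Run \Start. If it fails, go back to the first line.
\State Apply \Move{} $L$ times to the vertex found, and return the result.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
For every flow-based polytope $\cP$ and every $p\in\cP$, Algorithm~\ref{alg:main} halts almost surely and outputs a vertex $f$ with $\E f=p$. In expectation, it flips each coin $O(\log n\log m)$ times and runs in time $O(m\log^2n\log m)$. The implied constants are absolute.
\end{theorem}

For perfect matchings this is $O(n^2\log^2n)$ flips at every doubly stochastic matrix. Our second result shows that, unlike for paths, a constant number of flips per coin is not enough.

\begin{theorem}\label{thm:lower}
Let $n=4^\ell$ with $\ell\ge2$. Let $\cP$ be the circulation polytope of the complete directed graph on $n$ nodes, or the perfect matching polytope of $K_{n,n}$. If a factory is correct on $\cP\cap(0,1)^E$ and uses at most $C$ expected flips at each point of this set, then
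\[
C\ge \frac{(\ell-1)\,n^2}{1200}.
\]
For circulations the same holds with $(0,1-\delta)^E$ in place of $(0,1)^E$, for any $\delta\in(0,1)$.
\end{theorem}

\begin{theorem}\label{thm:tight}
Let $\cP$ be the polytope of circulations, or of $k$-flows from $s$ to $t$, in any directed graph. Given $\delta\in(0,1)$, there is a factory that is correct on $\cP\cap[0,1-\delta]^E$ and flips each coin $O(\delta^{-2}\log n)$ times in expectation.
\end{theorem}

So for fixed $\delta$, the worst-case cost in the setting of Theorem~\ref{thm:tight} is $\Theta(m\log n)$. In general our bounds differ by a factor $\log m$, and we have not been able to close this gap.

The main work is in \Move. The vector $p-f$ is a nonnegative circulation in the residual graph of $f$, and we need a random $0/1$ circulation with mean proportional to it. A random walk run until it returns to its starting node has a suitable mean, but it may repeat an edge arbitrarily often. We rank the nodes at random and split walks recursively at their lowest-ranked interior node. Each split releases a circulation that uses no edge more than twice, and these circulations add up exactly to $p-f$ (Lemma~\ref{lem:identity}). The cost of sampling one is governed by the number of records in a random permutation.

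Several ingredients are borrowed. \Start{} adapts the random augmenting paths of \cite{GKK10}. Decomposing a Markov chain into cycles by erasing loops is classical (see \cite{Kal95}). The recursive splitting and the record count are those of randomized search trees (\cite{SA96}), and random elimination orders play a similar role in \cite{KS16}. Recursing on a residual goes back to \cite{KO94}, and \cite{PN26} also cancel a small bias in a rarely taken branch.

\paragraph{Why a uniform bound?}
In applications to mechanism design, one flip means one run of an allocation algorithm (\cite{DHKN17}), so flips are the resource to save. The biases are unknown and may be tiny or zero. A bound in terms of $\delta_*$ therefore gives no guarantee in advance.

\section{Preliminaries}

\subsection{Bernoulli Factories}

As in \cite{NPS22}, a factory is a possibly infinite decision tree that flips input coins and coins of known bias. Only flips of input coins are counted, and outcome $1$ is called heads. The factory is \emph{correct} at $p$ if it halts almost surely and outputs a vertex with mean $p$. For running times, we charge one unit for a flip, an arithmetic operation, a memory access or a uniform random draw. We write $H_k=1+\frac12+\dots+\frac1k$.

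The following result is needed only for Theorem~\ref{thm:tight}.

\begin{lemma}[\cite{Hub16}, Theorem 1]\label{lem:huber}
Let $\gamma>1$ and $\eps\in(0,1)$ be given. A coin of unknown bias $x$ with $\gamma x\le1-\eps$ can be turned into a $\gamma x$-coin with at most $9.5\gamma/\eps$ expected flips.
\end{lemma}

\subsection{Residual Graphs}

Our graphs may be disconnected and may have parallel edges. We assume that $m\ge2$ and that there are no loops or isolated nodes. By total unimodularity, the vertices of $\cP$ are its $0/1$ points.

For $f\in\{0,1\}^E$, the \emph{residual graph} $G_f$ is obtained by reversing the edges with $f_e=1$. We call its edges \emph{arcs}, still index them by $E$, and give arc $e$ the weight $r_e=|p_e-f_e|$. To \emph{test} arc $e$ is to flip its coin. The test succeeds if the outcome is $1-f_e$, which has probability $r_e$.

For a vector $z$ on the arcs, define $(f\oplus z)_e=f_e+(1-2f_e)z_e$. This map is affine in $z$, sends $0/1$ vectors to $0/1$ vectors, and satisfies
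\[
f\oplus r=p,\qquad \partial(f\oplus z)=\partial f+\partial_fz,
\]
where $\partial_f$ is net outflow in $G_f$. In particular, if $f,p\in\cP$, then $r$ is a \emph{circulation}: $\partial_fr=0$.

\subsection{Random Walks}\label{sec:walks}

Let $\rho(v)$ be the total weight of the arcs leaving $v$. A \emph{forward step} from $v$ tests uniformly random outgoing arcs until a test succeeds, and follows that arc. This is the Bernoulli race of \cite{DHKN17}. If $\rho(v)>0$, it picks arc $a$ with probability $r_a/\rho(v)$ and tests each outgoing arc $1/\rho(v)$ times in expectation. A \emph{backward step} does the same with incoming arcs.

Suppose that the weights form a circulation, so that $\rho(v)$ is also the weight entering $v$. Every arc of positive weight then lies on a directed cycle of such arcs. Hence the forward and backward walks are both irreducible on each connected component of the support, with invariant measure $\rho$. Between two visits to a node $o$, either walk visits $v$ at most $\rho(v)/\rho(o)$ times in expectation (\cite{Nor97}, Section 1.7).

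The last fact yields the following coin version of the algorithm of \cite{GKK10}. We prove it in Appendix~\ref{app:start}.

\begin{lemma}\label{lem:start}
Let $B=\lceil2m(1+H_m)\rceil$. There is a procedure \Start{} with these properties.
\begin{enumerate}
\item[(a)] For every $p\in\cP$, it succeeds with probability at least $1/2$ and flips each coin at most $1+H_m$ times in expectation.
\item[(b)] Whatever outcomes it is fed, it uses at most $B$ flips and $O(B)$ time. If it succeeds, it returns a vertex $f$ such that each $f_e$ is the outcome of one of its flips of coin $e$.
\end{enumerate}
\end{lemma}

\section{Bernoulli Factory Construction}

We first construct \Move, and then use it to prove Theorems~\ref{thm:main} and~\ref{thm:tight}.

\begin{theorem}\label{thm:move}
There is a procedure \Move{} that, given coins for $p\in\cP$ and a vertex $f$, returns a vertex with mean $f+\frac1{4m}(p-f)$. In expectation, it flips each coin at most $H_n/m$ times and takes time $O(\log^2n)$ to update $f$ and the adjacency arrays of $G_f$.
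\end{theorem}

In the next three subsections we fix $f$, work in $G_f$, and consider only walks along arcs of positive weight.

\subsection{Arches}

Give the nodes distinct real \emph{ranks} $\sigma(v)$.

\begin{definition}
A directed walk $\omega=(v_0,a_1,v_1,\dots,a_k,v_k)$ with $k\ge1$ is an \emph{arch} if $\sigma(v_i)>\max(\sigma(v_0),\sigma(v_k))$ for all $0<i<k$. It is \emph{rising} if $\sigma(v_0)<\sigma(v_k)$, \emph{falling} if $\sigma(v_0)>\sigma(v_k)$, and \emph{closed} if $v_0=v_k$. Its length is $|\omega|=k$ and its weight is
\[
W(\omega)=\frac{r_{a_1}\cdots r_{a_k}}{\rho(v_1)\cdots\rho(v_{k-1})}.
\]
\end{definition}

Interior nodes of an arch may repeat. If $|\omega|\ge2$, its \emph{pivot} is the interior node of lowest rank. Let $\omega^-$ be the part of $\omega$ up to the first visit to the pivot, and $\omega^+$ the part from the last visit on. Then $\omega^-$ is a rising arch, $\omega^+$ is a falling arch, and both are shorter than $\omega$.

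We recursively attach to each arch a simple path $\core(\omega)$ with the same endpoints and a vector $Z(\omega)$. Paths are identified with their indicator vectors.
\begin{itemize}
\item If $|\omega|=1$, then $\core(\omega)=\omega$ and $Z(\omega)=0$.
\item Otherwise, follow $\core(\omega^-)$ and then $\core(\omega^+)$, erasing each cycle as it closes. What remains is $\core(\omega)$, which is empty if $\omega$ is closed. What was erased is
\begin{equation}\label{eq:Z}
Z(\omega)=\core(\omega^-)+\core(\omega^+)-\core(\omega).
\end{equation}
\end{itemize}
Thus $Z(\omega)$ is a circulation with entries in $\{0,1,2\}$.

Such a circulation $Z$ can be halved by the usual Euler partition (\cite{GK82}). Ignoring directions, every node meets an even number of arcs with $Z_a=1$, so these arcs split into undirected cycles. Sending one unit around each cycle gives a circulation $\xi$ that is $\pm1$ on these arcs and $0$ elsewhere. To \emph{halve} $Z$ is to return $(Z\pm\xi)/2$ with a fair random sign. The result is a $0/1$ circulation with mean $Z/2$.

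\begin{algorithm}[H]
\caption{\Move}\label{alg:move}
\begin{algorithmic}
\State Give the nodes independent uniform ranks in $[0,1]$, each drawn when first needed.
\State Test a uniformly random arc $(u,v)$ of $G_f$. If the test fails, return $f$.
\State Extend this arc to a walk $\omega$ in one of two ways, each with probability $1/2$:
\State \quad (F) From $v$, take forward steps while the current node has rank above $\sigma(u)$.
\State \quad (B) From $u$, take backward steps while the current node has rank above $\sigma(v)$.
\State If (B) was used and $\omega$ is closed, return $f$.
\State Halve $Z(\omega)$ to obtain $z$, and return $f\oplus z$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:law}
Given the ranks, the last line of Algorithm~\ref{alg:move} is reached only with arches, and with each arch $\omega$ with probability $W(\omega)/(2m)$. In particular, $\sum_\omega W(\omega)\le2m$.
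\end{lemma}
\begin{proof}
Both extensions stop almost surely, by irreducibility. Option (F) produces exactly the falling and closed arches. It produces such an arch with probability
\[
\frac{r_{a_1}}{2m}\prod_{i=2}^k\frac{r_{a_i}}{\rho(v_{i-1})}=\frac{W(\omega)}{2m}.
\]
Symmetrically, (B) produces each rising or closed arch with probability $W(\omega)/(2m)$, and its closed arches are discarded.
\end{proof}

\subsection{The arch identity}

\begin{lemma}[Arch Identity]\label{lem:identity}
For every choice of ranks, $\sum_\omega W(\omega)Z(\omega)=r$, where the sum is over all arches.
\end{lemma}
\begin{proof}
Let $\alpha$ be a rising arch from $u$ to $c$. The arches $\omega$ with $\omega^-=\alpha$ are exactly the concatenations of $\alpha$ with a walk from $c$ that ends at its first node of rank below $\sigma(c)$. The ratio $W(\omega)/W(\alpha)$ is the probability that the forward walk from $c$ begins with this continuation. That walk almost surely reaches a lower rank, because $u$ is in the component of $c$. Therefore
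\[
\sum_{\omega:\ \omega^-=\alpha}W(\omega)=W(\alpha).
\]
In the same way, the backward walk gives $\sum_{\omega:\,\omega^+=\alpha}W(\omega)=W(\alpha)$ for every falling arch $\alpha$.

Let $S=\sum_\alpha W(\alpha)\core(\alpha)$, summed over all arches. This is finite by Lemma~\ref{lem:law}, and closed arches contribute nothing to it. So the two identities give
\[
\sum_{|\omega|\ge2}W(\omega)\bigl(\core(\omega^-)+\core(\omega^+)\bigr)=S.
\]
The arches of length one contribute exactly $r$ to $S$, so
\[
\sum_{|\omega|\ge2}W(\omega)\core(\omega)=S-r.
\]
Subtract the last two equations and use \eqref{eq:Z}.
\end{proof}

\subsection{The cost of a move}

\begin{lemma}\label{lem:records}
For every node $v$, the expected number of forward steps that \Move{} takes from $v$ is at most $\rho(v)(H_n-1)/(2m)$. The same holds for backward steps.
\end{lemma}
\begin{proof}
We may assume $\rho(v)>0$. Given the ranks, the expected number of forward steps from $v$ is $\frac1{2m}\sum W(\omega)$. Here the sum is over pairs $(\omega,i)$ with $\omega$ a falling or closed arch, $0<i<|\omega|$ and $v_i=v$. For such a pair,
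\[
W(\omega)=\rho(v)\cdot\prod_{j\le i}\frac{r_{a_j}}{\rho(v_j)}\cdot\prod_{j>i}\frac{r_{a_j}}{\rho(v_{j-1})}.
\]
The first product is the probability that the backward walk from $v$ traces the prefix $v_0,\dots,v_i$ in reverse. The second is the probability that the forward walk from $v$ traces the suffix.

Fix the prefix. Each admissible suffix ends at its first node of rank at most $\sigma(v_0)$, so the second products are probabilities of disjoint events and sum to at most $1$. Moreover, a reversed prefix ends at a \emph{record}, meaning a node of strictly lower rank than all nodes before it. So the first products sum, over prefixes, to at most the expected number of records after time $0$ in an infinite backward walk from $v$.

That walk is independent of the ranks. Hence its $j$-th distinct node is a record with probability $1/j$. Summing over $2\le j\le n$ proves the bound. The argument for (B), including its discarded closed arches, is symmetric.
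\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:move}]
Put $z=0$ when \Move{} returns early. Since $z$ is a $0/1$ circulation, $f\oplus z$ is a vertex. Lemmas~\ref{lem:law} and~\ref{lem:identity} give $\E z=r/(4m)$, and so $\E[f\oplus z]=f+(p-f)/(4m)$.

An arc is tested only as the initial arc, in forward steps from its tail, and in backward steps from its head. A step from $v$ tests each eligible arc $1/\rho(v)$ times in expectation. By Lemma~\ref{lem:records}, the expected number of tests of any arc is at most
\[
\frac1m+2\cdot\frac{H_n-1}{2m}=\frac{H_n}{m}.
\]

In particular, the walk takes expected time $O(H_n)$ and has expected length at most $H_n$. Computing $Z(\omega)$ takes time proportional to the total length of the arches in the recursion. Fix a position $a_i$ of $\omega$ and consider the nested arches of the recursion that contain it. Each one after the first has a new endpoint, the pivot of its parent. This pivot is a record when the interior nodes of $\omega$ are scanned from $a_i$ to the left or to the right. By Lemma~\ref{lem:law}, given $\omega$, the ranks of its distinct interior nodes are in uniformly random order. So each position lies in at most $1+2H_n$ of these arches in expectation. Halving and updating the arrays take time $O(|\omega|)$. The expected total is $O(H_n^2)$.
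\end{proof}

\subsection{The corrected coins}

Repeated moves shrink the error of \Start{} geometrically, but do not remove it. To cancel what is left, we need coins for a point of $\cP$ on the other side of $p$, however close $p$ is to the boundary. Such a point exists because the error on edge $e$ is a bounded multiple of $p_e(1-p_e)$.

Let $\pi\ge1/2$ be the probability that \Start{} succeeds, and let $g\in\cP$ be its mean output given success.

\begin{lemma}\label{lem:forced}
For each edge $e$ there are numbers $\beta_{e,0},\beta_{e,1}\in[0,1]$ with
\[
\pi g_e=Bp_e\,\beta_{e,1},\qquad \pi(1-g_e)=B(1-p_e)\,\beta_{e,0}.
\]
A $\beta_{e,x}$-coin can be simulated with at most $B$ flips and $O(B)$ time.
\end{lemma}
\begin{proof}
Fix $x\in\{0,1\}$, and think of the outcomes $X_1,X_2,\dots$ of coin $e$ as drawn in advance. Let $D_j$ be the event that \Start{} succeeds with $f_e=x$, and that the first outcome $x$ it sees on coin $e$ is $X_j$. By Lemma~\ref{lem:start}(b), the events $D_1,\dots,D_B$ partition the event that \Start{} succeeds with $f_e=x$.

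The event $D_j$ implies $X_j=x$. So $\PP(D_j)$ equals $\PP(X_j=x)$ times the probability of $D_j$ in a run where $X_j$ is overwritten by $x$. The required coin picks $j\in\{1,\dots,B\}$ uniformly, performs this modified run, and shows heads if $D_j$ occurs.
\end{proof}

Set
\begin{equation}\label{eq:params}
\theta=\frac1{4m(B+2)},\quad L=\Bigl\lceil4m\ln\frac B\theta\Bigr\rceil,\quad
\eta=\Bigl(1-\frac1{4m}\Bigr)^L,\quad \kappa=\frac{(1-\theta)\eta B}{\theta}.
\end{equation}
Then $\eta\le\theta/B$, so $\kappa\le1$. The \emph{corrected coin} of edge $e$ flips coin $e$ twice, getting $x$ and then $y$. It also flips a $\kappa$-coin and a $\beta_{e,x}$-coin. It outputs $y$ if both of these show heads, and $x$ otherwise. This takes at most $B+2$ input flips.

\begin{lemma}\label{lem:corrected}
The vector $p'$ of biases of the corrected coins lies in $\cP$, and
\[
p'=p+\frac{(1-\theta)\pi\eta}{\theta}\,(p-g).
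\]
\end{lemma}
\begin{proof}
The output differs from $x$ only when $(x,y)$ is $(0,1)$ or $(1,0)$. Hence
\[
p'_e=p_e+\kappa p_e(1-p_e)(\beta_{e,0}-\beta_{e,1}).
\]
By Lemma~\ref{lem:forced},
\[
\pi(p_e-g_e)=p_e\,\pi(1-g_e)-(1-p_e)\,\pi g_e=Bp_e(1-p_e)(\beta_{e,0}-\beta_{e,1}).
\]
Together these prove the formula. Since $\partial p=\partial g=d$, the formula gives $\partial p'=d$. Finally, $p'\in[0,1]^E$ because its entries are probabilities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Algorithm~\ref{alg:main} makes its recursive call with probability
\[
\lambda=\frac{\theta}{\theta+(1-\theta)\pi}\le\frac\theta\pi\le2\theta.
\]
By Lemma~\ref{lem:corrected}, the coins at every depth of the recursion describe a point of $\cP$. So this bound holds at every depth, and the algorithm halts almost surely with a vertex.

Let $\mu(p)$ be the mean output. If no recursive call is made, the output has mean $p+\eta(g-p)$ by Theorem~\ref{thm:move}. Since $(1-\lambda)/\lambda=(1-\theta)\pi/\theta$, Lemma~\ref{lem:corrected} says that
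\[
(1-\lambda)\bigl(p+\eta(g-p)\bigr)+\lambda p'=p.
\]
Hence $\mu(p)-p=\lambda(\mu(p')-p')$. The finite number $\sup_{p\in\cP}\|\mu(p)-p\|_\infty$ is therefore at most $2\theta$ times itself, so it is zero.

Outside its recursive call, the algorithm flips each coin at most
\[
\Gamma=2(1+H_m)+LH_n/m=O(\log n\log m)
\]
times in expectation. Depth $j$ is reached with probability at most $(2\theta)^j$, and one flip at that depth costs at most $(B+2)^j$ input flips. So the expected number of input flips at all positive depths together is at most
\[
m\Gamma\sum_{j\ge1}\bigl(2\theta(B+2)\bigr)^j=m\Gamma\sum_{j\ge1}(2m)^{-j}\le\Gamma.
\]
Each coin is thus flipped at most $2\Gamma$ times in expectation. The expected time at depth zero is $O(B+L\log^2n)$. One flip at depth $j$ takes time $O((B+2)^j)$, so the same geometric series bounds the remaining time.
\end{proof}

\subsection{Biases bounded away from one}

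When there is room above $p$, we can start from the zero flow and aim at a multiple of $p$. The mean then reaches $p$ after $O(m)$ moves, and no correction is needed.

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
If $1<\gamma\le1/(1-\delta/2)$, then the entries of $q=\gamma p$ are at most $1-\delta/2$. By Lemma~\ref{lem:huber}, a $q_e$-coin costs $O(1/\delta)$ expected flips of coin $e$. So it suffices to use $O(m/\delta)$ moves in expectation, all with the coins $q$.

\emph{Circulations.} Let $L_0=\lceil4m\ln(2/\delta)\rceil$, $\eta_0=(1-\frac1{4m})^{L_0}\le\delta/2$ and $\gamma=1/(1-\eta_0)$. Then $q\in\cP$. Applying \Move{} $L_0$ times to $f=0$ gives a vertex with mean $(1-\eta_0)q=p$.

\emph{Flows of value $k\ge1$.} Let $\gamma=1/(1-\delta/2)$. Starting from $f=0$, we maintain a $0/1$ flow $f$ of value $j$ and stop when $j=k$. Put $K=\gamma k-j$. While $j<k$ we have $1<K\le m$, and the weights $|q_e-f_e|$ on $G_f$ become a circulation once we add a return arc from $t$ to $s$ of weight $K$.

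Represent the return arc by $m$ parallel arcs with coins of known bias $K/m$. Run Algorithm~\ref{alg:move} on this graph with $2m$ arcs, but merge these $m$ copies again before halving. A core is a simple path and contains at most one copy, so $Z(\omega)$ still has entries in $\{0,1,2\}$. Let $I\in\{0,1\}$ be the entry of $z$ on the return arc, and let $\Delta$ be the change that the other entries make to $f$. Then $f+\Delta$ is a $0/1$ flow of value $j+I$. By Lemmas~\ref{lem:law} and~\ref{lem:identity},
\begin{equation}\label{eq:drift}
\E\Delta=\frac{q-f}{8m},\qquad \E I=\frac K{8m}.
\end{equation}
Replace $f$ by $f+\Delta$ with probability $(K-I)/K$, and otherwise keep $f$.

Let $Y=(q-f)/K$. Given $\Delta$ and $I$, the expected change in $Y$ is
\[
\frac{K-I}{K}\Bigl(\frac{KY-\Delta}{K-I}-Y\Bigr)=\frac{IY-\Delta}{K},
\]
which has mean zero by \eqref{eq:drift}. So $Y$ is a martingale. It is bounded because $K\ge(\gamma-1)k$ throughout. A move raises $j$ with probability $(K-1)/(8m)\ge(\gamma-1)k/(8m)$, so the expected number of moves is at most $8m/(\gamma-1)\le16m/\delta$. Optional stopping gives, for the final flow,
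\[
\frac{\gamma p-\E f}{(\gamma-1)k}=\frac{\gamma p}{\gamma k},
\]
that is, $\E f=p$.
\end{proof}

\section{Lower Bound}

The idea is to hide cycles of very small weight $\eps$ between clusters of nodes. A factory must find each cycle with probability at least $\eps$, and a search takes time proportional to $1/\eps$. This costs $\Omega(n^2)$ expected flips, however small $\eps$ is. We then merge the clusters in groups of four and repeat at a much smaller scale.

\subsection{Passing to the boundary}

We treat both polytopes of Theorem~\ref{thm:lower} together. In this section, arcs are the edges of the complete directed graph on $n$ nodes. Let $\cQ$ be the set of nonnegative circulations on this graph with all entries less than $1/n$. For the last sentence of the theorem, also require the entries to be less than $1-\delta$.

Each $x\in\cQ$ is an input for the circulation polytope. For matchings, it stands for the doubly stochastic matrix with off-diagonal entries $x_{uv}$ and diagonal entries $1-\sum_{v\ne u}x_{uv}$. In both cases the arcs in the output form a circulation.

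Fix a factory as in Theorem~\ref{thm:lower}, with $C<\infty$. Let $T$ be its number of flips, with $T=\infty$ if it does not halt, and put $\Phi(x)=\E_xT$.

\begin{lemma}\label{lem:boundary}
The function $\Phi$ is lower semicontinuous. At every $x\in\cQ$, the factory is correct, $\Phi(x)\le C$, and almost surely every arc in the output has shown heads.
\end{lemma}
\begin{proof}
The probability of halting after a given number of flips with a given output is a polynomial in $x$. So $\E_x\min(T,t)$ is continuous, and its supremum $\Phi$ over $t$ is lower semicontinuous. The strictly positive points are dense in $\cQ$, and the hypothesis applies to them. Hence $\Phi\le C$ on $\cQ$. Now $\PP_x(T>t)\le C/t$ uniformly on $\cQ$, so the mean output is continuous and correctness extends to $\cQ$.

For any arc $(u,v)$, some $y\in\cQ$ vanishes on this arc only: put a small constant on all arcs and reroute the flow of $(u,v)$ through a third node. A leaf of the decision tree that is reached without a head on $(u,v)$ has positive probability under $y$. By correctness at $y$, its output does not contain $(u,v)$.
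\end{proof}

\subsection{Merging clusters}

Call $x\in\cQ$ \emph{$w$-clustered} if the nodes are partitioned into clusters of size $w$, and $x$ is positive exactly on the arcs inside clusters.

\begin{lemma}\label{lem:merge}
Let $w$ be a power of $4$ with $4\le w\le n/4$. For every $w$-clustered $x$ there is a $4w$-clustered $x'$ with $\Phi(x')\ge\Phi(x)+n^2/1200$.
\end{lemma}

Theorem~\ref{thm:lower} follows by applying this lemma $\ell-1$ times, starting from any $4$-clustered point, and using $\Phi\le C$.

\begin{proof}
There are $4N$ clusters, where $N=n/(4w)$. Choose distinct clusters $A_i,B_i,C_i$ for $1\le i\le N$ uniformly at random. Then choose independent uniform arcs
\[
a_i\in A_i\times B_i,\qquad b_i\in B_i\times C_i,\qquad c_i\in C_i\times A_i,
\]
which we call \emph{links}. Complete each triple of links to a directed cycle, using at most one arc inside each of its clusters. Let $z$ be the sum of these cycles. For small $\eps>0$ we have $x+\eps z\in\cQ$. Let $\PP$ be the joint law of these choices and of the run on $x+\eps z$.

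We claim that for every fixed integer $t_0$,
\begin{equation}\label{eq:gain}
\liminf_{\eps\to0}\ \E\,(T-t_0)_+\ge\frac{n^2}{1152}.
\end{equation}
Below, asymptotic notation refers to $\eps\to0$ with everything else fixed.

\paragraph{Ignoring the changes inside clusters.}
Let $\tilde\PP$ be the law in which links have bias $\eps$ and all other coins keep their biases from $x$. Truncate the run after $t_1=\lfloor\eps^{-3/2}\rfloor$ flips. The two laws differ only on arcs inside clusters and on diagonal coins. These coins have biases in $(0,1)$ under $x$, and the biases change by $O(\eps)$.

So each flip adds to the log-likelihood ratio a term of size $O(\eps)$, whose conditional mean is $O(\eps^2)$ under either law. Since $t_1\eps^2\le\sqrt\eps$, Azuma's inequality shows that under either law the likelihood ratio lies in $[1/2,2]$, except with probability $\exp(-\Omega(\eps^{-1/2}))$. Hence every $X\in[0,t_1]$ determined by the choices and the truncated run satisfies
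\begin{equation}\label{eq:transfer}
\E X\le2\,\tilde\E X+o(\eps),\qquad \tilde\E X\le2\,\E X+o(\eps).
\end{equation}

\paragraph{Links must be found late.}
Under $\PP$, the output contains $a_i$ with probability $\eps$. It then contains $b_i$ and $c_i$ too, because it is a circulation and uses no arcs between clusters other than links. By Lemma~\ref{lem:boundary}, all three links have then shown heads. Also $\PP(T>t_1)\le C/t_1=o(\eps)$. By \eqref{eq:transfer}, all three show heads in the truncated run with $\tilde\PP$-probability at least $\eps/2-o(\eps)$.

The probability of two heads on links within the first $t_0$ flips is at most $(t_0\eps)^2=o(\eps)$. So with $\tilde\PP$-probability at least $\eps/2-o(\eps)$, two of the three links show their first heads at flips numbered in $(t_0,t_1]$. Let $F_i$ be the event that the first head on the pair $\{b_i,c_i\}$ comes at such a flip. By cyclic symmetry,
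\begin{equation}\label{eq:late}
\tilde\PP(F_i)\ge\eps/6-o(\eps).
\end{equation}

\paragraph{Finding links is expensive.}
Condition on all choices except $C_i,b_i,c_i$. Then $C_i$ is uniform among $N+1$ clusters, whose union we call $R$. The links $b_i$ and $c_i$ are uniform in the disjoint sets $B_i\times R$ and $R\times A_i$, respectively. Each set has size $M=(N+1)w^2>nw/4$. A \emph{probe} is a flip, numbered in $(t_0,t_1]$, of an arc in one of these sets. Let $U_i$ be the number of probes.

Let $\PP_0$ be obtained from $\tilde\PP$ by giving $b_i$ and $c_i$ bias zero, and put $u_j=\PP_0(U_i\ge j)$. Under $\PP_0$ the run is independent of $(b_i,c_i)$. So, given the run, each flip in the two sets is a flip of $b_i$ or $c_i$ with probability $1/M$. A partial run that flips these two links $J$ times, all tails, is $(1-\eps)^J$ times as likely under $\tilde\PP$ as under $\PP_0$. This factor lies between $1-\eps J$ and $1$, and at most $t_0+j$ flips in the two sets precede the $j$-th probe. Therefore
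\begin{align*}
\tilde\PP(\text{the $j$-th probe is the first head on }\{b_i,c_i\})&\le\eps u_j/M,\\
\tilde\PP(U_i\ge j)&\ge u_j\bigl(1-\eps(t_0+j)/M\bigr).
\end{align*}
For small $\eps$ and $j\le M/(4\eps)$, the last expression is at least $u_j/2$. Using Markov's inequality for larger $j$, we get
\[
\tilde\PP(F_i)\le\sum_{1\le j\le M/(4\eps)}\frac{2\eps}{M}\,\tilde\PP(U_i\ge j)+\tilde\PP\Bigl(U_i>\frac M{4\eps}\Bigr)\le\frac{6\eps}{M}\,\tilde\E U_i .
\]
Remove the conditioning and compare with \eqref{eq:late}. This gives $\tilde\E U_i\ge M/36-o(1)$.

An arc probed for $i$ has exactly one end in $\bigcup_j(A_j\cup B_j)$, and that end determines $i$. So no flip is counted twice, and $\sum_iU_i\le\min(t_1,(T-t_0)_+)$. By \eqref{eq:transfer}, $\E(T-t_0)_+\ge NM/72-o(1)$. Since $NM>n^2/16$, this proves \eqref{eq:gain}.

\paragraph{Choosing $x'$.}
As $\eps\to0$, $\E\min(T,t_0)$ tends to $\E_x\min(T,t_0)$, which is arbitrarily close to $\Phi(x)$ for large $t_0$. Adding \eqref{eq:gain}, we find $\eps$ and $z$ with
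\[
\Phi(x+\eps z)>\Phi(x)+n^2/1200.
\]
Merge each triple $A_i,B_i,C_i$ with a different one of the $N$ unused clusters. Obtain $x'$ from $x+\eps z$ by adding $\eps'>0$ to every arc inside a merged cluster. For small $\eps'$, the point $x'$ lies in $\cQ$ and is $4w$-clustered, and lower semicontinuity preserves the strict inequality.
\end{proof}

\subsection{Scope of the Bounds}

\paragraph{Other sizes and $k$-flows.}
The first paragraph of the proof of Lemma~\ref{lem:boundary} applies to any $\cP$ that meets $(0,1)^E$. It shows that a factory of bounded cost on $\cP\cap(0,1)^E$ works, at the same cost, on every face of $\cP$. Passing to a face extends the $\Omega(n^2\log n)$ bound to all large $n$. It also extends it to $k$-flows in the complete acyclic graph on $n=2k+2$ nodes, whose polytope has the perfect matching polytope of $K_{k,k}$ as a face. So the bound applies to all three families of examples in \cite{NPS22}.

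\paragraph{The remaining logarithm.}
The factor $\log m$ in Theorem~\ref{thm:main} is spent on making the error of \Start{} polynomially small, so that the corrected coins are rarely needed. Theorem~\ref{thm:tight} avoids it by starting from a known flow. We conjecture that $O(m\log n)$ flips suffice for every flow-based polytope.

\appendix

\section{Proof of Lemma~\ref{lem:start}}\label{app:start}

\Start{} flips every coin once and lets $f$ be the vector of outcomes. Write $b=d-\partial f$ and $K=\sum_v b(v)_+$. While $K>0$, it does the following.
\begin{enumerate}
\item Choose a node $v$ with probability $b(v)_+/K$.
\item Take forward steps in $G_f$ from $v$ until a node with $b<0$ is reached.
\item Erase the cycles of this walk to get a path $z$, and replace $f$ by $f\oplus z$.
\end{enumerate}
It fails if it would need more than $B$ flips. It also fails if it must step from a node with no outgoing arc, which can happen only when it is fed outcomes of probability zero.

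Since $b=\partial_fr$, we have $K\le\sum_er_e\le m$. Each round lowers the integer $K$ by one, and $K=0$ means $f\in\cP$. An entry $f_e$ changes only after a successful test, whose outcome is the new value. To implement the first step, keep a list containing each node $v$ exactly $b(v)_+$ times. The running time is then linear in the number of flips. This proves (b).

For (a), ignore the limit of $B$ flips and consider one round. Add a node $o$, with an arc $(o,v)$ of weight $b(v)$ whenever $b(v)>0$ and an arc $(v,o)$ of weight $-b(v)$ whenever $b(v)<0$. The weights now form a circulation with $\rho(o)=K$, and the arcs leaving nodes with $b\ge0$ are unchanged. So the round's walk is distributed as an initial part of an excursion from $o$. By Section~\ref{sec:walks}, it takes at most $\rho(v)/K$ steps from $v$ in expectation. Hence it tests each arc at most $1/K$ times in expectation.

Summing over rounds, each coin is flipped at most $1+H_m$ times in expectation. By Markov's inequality, the limit $B$ is exceeded with probability at most $1/2$. \qed

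\end{document}
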